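\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\title{Matched Means, a Single Crossing, and Variance Extremality\\
in the Double Dixie Cup Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,d}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Long's theorem, which settled a conjecture of Doumas
and Papanicolaou: the number of draws required for $m$ full sets of $N$ coupons
has its smallest variance only at equal probabilities, and this variance grows
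strictly along each ray leaving the uniform vector.  We rescale two Poissonized
completion times so that their means agree.  One formula then shows both that
the scale factor exceeds one and that the distribution functions cross once, and
the theorem follows.  Nothing is differentiated along the ray, and the only
property of the Erlang law that enters is that one power series has positive
coefficients.

The argument also compares vectors that do not share a ray, shows that the
coefficient of variation increases, and gives an explicit stability bound.
\end{abstract}

\section{Introduction}

Coupons of $N\ge2$ types are drawn independently with positive probabilities
$p=(p_1,\ldots,p_N)$, and $T=T_m(N)$ is the first draw by which every type has
appeared $m\ge1$ times.  For the uniform vector $u=(1/N,\ldots,1/N)$, the mean
and the limit law of $T$ go back to Newman and Shepp~\cite{NS} and to
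Erd\H{o}s and R\'enyi~\cite{ER}.  Doumas and Papanicolaou conjectured that $u$
minimizes $\Var_p(T)$, first for $m=1$~\cite{DP12} and then for all
$m$~\cite{DP16}.  Yu~\cite{Yu17} settled the case $m=1$.
Long~\cite[Theorem~7.8 and its proof]{Long} settled the general case and showed
that the variance is strictly increasing along rays from $u$.  His is the only
earlier proof for $m\ge2$ that we know.

Several ideas used below are due to others.  The radial formulation is Long's.
So is the use, in this problem, of a monotone ratio of Gamma reverse hazards:
Lemma~\ref{lem:ratio} is a weak form of \cite[Lemma~7.7]{Long}, which we obtain
from one algebraic identity.  Kochar and Torrado~\cite{KT} had used such a
condition to compare maxima in scale families.  Comparing distributions by their
crossings after rescaling is the idea behind the star order.  That order was
established between homogeneous and heterogeneous exponential samples by Kochar
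and Xu~\cite{KX} for maxima and by Yu~\cite{Yu16} for all order statistics.  Zhao
and Balakrishnan~\cite{ZB} treated maxima of two Gamma variables; see
also~\cite{DYL} for scale families.  Our way of controlling a sign change is the
variation-diminishing argument of total positivity~\cite{Karlin}, and the passage
from one crossing to a variance inequality is the cut criterion of Karlin and
Novikoff~\cite{KN}.  We prove the instances we need, so the proof of the theorem
invokes none of these results.

Our contribution is to compare two probability vectors directly, after dividing
out the ratio of their mean completion times.  The route is
\[
  \text{match the means}\quad\longrightarrow\quad
  \text{one crossing}\quad\longrightarrow\quad
  \text{compare the variances}.
\]

\subsection{Summary of results}

All statements hold for every $m\ge1$ and $N\ge2$.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
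\item \textbf{Two-vector comparison.}  If $p\ne q$ and both $p_i$ and $q_i/p_i$
are nondecreasing in $i$, then
\[
  \frac{\Var_q(T)}{\Var_p(T)}>\left(\frac{\E_qT}{\E_pT}\right)^2>1 .
\]
This is Theorem~\ref{thm:compare}.

\item \textbf{Variance extremality.}  The variance is strictly increasing along
every ray from $u$, so $u$ is its unique minimizer.  This is Long's theorem,
proved here as Theorem~\ref{thm:main}.

\item \textbf{Stability.}  Every positive probability vector $q$ satisfies
$\Var_q(T)\ge\exp(\|q-u\|_1^2)\Var_u(T)$ (Corollary~\ref{cor:stable}).  A bound of
this kind is requested in \cite[Section~8]{Long}.
\end{enumerate}

The proof of (1) and (2) consists of Sections~\ref{sec:poisson},
\ref{sec:lemma} and~\ref{sec:proof}.

\section{Poissonization and moment identities}\label{sec:poisson}

We use the classical continuous-time embedding~\cite{Holst,DP16}.  Let the draws
occur at the jumps of a rate-one Poisson process that is independent of the
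types drawn, and let $X_p$ be the time of draw number $T$.  The types then arrive
as independent Poisson processes of rates $p_1,\ldots,p_N$, so
\begin{equation}\label{eq:product}
  \Pbb(X_p\le t)=\prod_{i=1}^NF(p_it),
  \qquad
  F(y)=e^{-y}\sum_{n\ge m}\frac{y^n}{n!}.
\end{equation}
In particular, $X_p$ has an exponentially decaying tail.  Given $T$, it is a sum
of $T$ independent standard exponential variables, so its conditional mean and
conditional variance both equal $T$.  Hence
\begin{equation}\label{eq:moments}
  \E X_p=\E_pT,
  \qquad
  \Var(X_p)=\Var_p(T)+\E_pT.
\end{equation}
Note also that $\Var_p(T)>0$, since the events $T=mN$ and $T>mN$ both have
positive probability.

\section{Finite variance extremality: a single crossing}

\subsection{The power-series ratio lemma}\label{sec:lemma}

Since $F'(y)=e^{-y}y^{m-1}/(m-1)!$, we have
\begin{equation}\label{eq:K}
  K(y):=\frac{F(y)}{F'(y)}=\sum_{k\ge1}a_ky^k,
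  \qquad
  a_k=\frac{(m-1)!}{(m-1+k)!}>0 .
\end{equation}

\begin{lemma}[Monotone ratio]\label{lem:ratio}
If $y>z>0$, then $K(yt)/K(zt)$ is greater than $1$ and nondecreasing in $t>0$.
\end{lemma}

\begin{proof}
The first claim holds because $K$ is strictly increasing.  For $t>s>0$,
multiplying out the series and pairing the terms $(j,k)$ and $(k,j)$ gives
\[
  K(yt)K(zs)-K(ys)K(zt)
  =\sum_{j>k}a_ja_k\,(y^jz^k-y^kz^j)(t^js^k-t^ks^j)\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of variance extremality}\label{sec:proof}

\begin{theorem}[Two-vector comparison]\label{thm:compare}
Let $p\ne q$ be positive probability vectors with
\begin{equation}\label{eq:order}
  p_1\le\cdots\le p_N,
  \qquad
  \frac{q_1}{p_1}\le\cdots\le\frac{q_N}{p_N},
\end{equation}
and put $\lambda=\E_qT/\E_pT$.  Then $\lambda>1$ and
$\Var_q(T)>\lambda^2\Var_p(T)$.
\end{theorem}

\begin{proof}
The variables $X_p$ and $X_q/\lambda$ have the same mean $\mu=\E_pT$.  Their
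distribution functions are
\[
  G(t)=\prod_iF(p_it),\qquad H(t)=\prod_iF(\lambda q_it).
\]
Equality of the means says that $\int_0^\infty(G-H)\dd t=0$, so by continuity
$G(t_0)=H(t_0)$ for some $t_0>0$.

By \eqref{eq:order}, the indices with $\lambda q_i<p_i$ form an initial segment.
Let $c$ be the largest $p_i$ in that segment, or $p_1$ if the segment is empty.
Then every $i$ satisfies
\begin{equation}\label{eq:pivot}
  c\le p_i\le\lambda q_i
  \qquad\text{or}\qquad
  \lambda q_i\le p_i\le c .
\end{equation}
Because $(\log F)'=1/K$,
\begin{equation}\label{eq:S}
  S(t):=\frac{K(ct)}{t}\log\frac{H(t)}{G(t)}
  =\sum_{i=1}^N\int_{p_i}^{\lambda q_i}\frac{K(ct)}{K(yt)}\dd y .
\end{equation}
Apply Lemma~\ref{lem:ratio} to each term.  In the first case of \eqref{eq:pivot},
the integral runs upward through values $y>c$, where the integrand is less than
$1$ and nonincreasing in $t$.  In the second case it runs downward through values
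$y<c$, where the integrand is greater than $1$ and nondecreasing in $t$.  Either
way, the $i$th term is nonincreasing in $t$ and is at most $\lambda q_i-p_i$,
with equality only if $\lambda q_i=p_i$.  Distinct probability vectors are not
proportional, so equality fails for some $i$.  Therefore
\[
  S\text{ is nonincreasing}
  \qquad\text{and}\qquad
  S(t)<\sum_i(\lambda q_i-p_i)=\lambda-1 .
\]

Now $S(t_0)=0$.  The second property gives $\lambda>1$.  The first gives $H\ge G$
before $t_0$ and $H\le G$ after $t_0$.  Using the equality of the means twice, we
obtain
\[
  \Var(X_q/\lambda)-\Var(X_p)
  =2\int_0^\infty t\,(G-H)\dd t
  =2\int_0^\infty(t-t_0)(G-H)\dd t\ge0 .
\]
Finally, by \eqref{eq:moments},
\[
  \Var_q(T)=\Var(X_q)-\lambda\mu
  \ge\lambda^2\bigl(\Var_p(T)+\mu\bigr)-\lambda\mu
  >\lambda^2\Var_p(T).\qedhere
\]
\end{proof}

\begin{theorem}[Variance extremality; Long~\cite{Long}]\label{thm:main}
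Let $m\ge1$ and $N\ge2$, and let $h\ne0$ satisfy $\sum_ih_i=0$.  Then
$\theta\mapsto\Var_{u+\theta h}(T_m(N))$ is strictly increasing on the interval
of those $\theta\ge0$ for which $u+\theta h$ is positive.  In particular,
\[
  \Var_q(T_m(N))>\Var_u(T_m(N))
\]
for every positive probability vector $q\ne u$.
\end{theorem}

\begin{proof}
Label the types so that $h_1\le\cdots\le h_N$.  Take $p=u+\theta h$ and
$q=u+\theta'h$ with $0\le\theta<\theta'$.  Then $p_i$ is nondecreasing in $i$,
and so is
\[
  \frac{q_i}{p_i}=1+(\theta'-\theta)\,\frac{h_i}{1/N+\theta h_i},
\]
because $x/(1/N+\theta x)$ increases with $x$ where its denominator is positive.
Theorem~\ref{thm:compare} gives $\Var_q(T)>\Var_p(T)$.  For the last assertion,
take $h=q-u$, $\theta=0$ and $\theta'=1$.
\end{proof}

\subsection{Quantitative stability}

A second look at \eqref{eq:S} measures how far $\lambda$ is from $1$.  Write
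$D(u\Vert q)=\frac1N\sum_i\log\frac1{Nq_i}$ for the relative entropy.

\begin{corollary}[Stability]\label{cor:stable}
Under the hypotheses of Theorem~\ref{thm:compare},
\begin{equation}\label{eq:GM}
  \Var_q(T)\prod_iq_i^{2/N}\ge\Var_p(T)\prod_ip_i^{2/N}.
\end{equation}
Consequently, every positive probability vector $q$ satisfies
\[
  \Var_q(T)\ge e^{2D(u\Vert q)}\Var_u(T)\ge e^{\|q-u\|_1^2}\Var_u(T).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:K}, $K(y)/y$ is increasing.  So the integrand in \eqref{eq:S} is at
most $c/y$ for $y\ge c$ and at least $c/y$ for $y\le c$.  With \eqref{eq:pivot}
this gives
\[
  0=S(t_0)\le c\sum_i\log\frac{\lambda q_i}{p_i},
  \qquad\text{that is,}\qquad
  \lambda\ge\prod_i(p_i/q_i)^{1/N}.
\]
Theorem~\ref{thm:compare} now yields \eqref{eq:GM}.  For the remaining bounds,
sort $q$, take $p=u$, and use Pinsker's inequality
$2D(u\Vert q)\ge\|q-u\|_1^2$.
\end{proof}

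\begin{remark}[Derivative and Hessian]
The infinitesimal statements in~\cite{Long} follow as well.  Put
$V(\theta)=\Var_{u+\theta h}(T)$.  Expanding the product \eqref{eq:product} in the
tail integrals for the first two moments shows that $V$ is a rational function,
hence smooth.  By \eqref{eq:GM}, $V(\theta)\prod_i(1/N+\theta h_i)^{2/N}$ is
nondecreasing for $\theta\ge0$.  Taking the logarithmic derivative and using
$\sum_ih_i=0$, we get
\[
  V'(\theta)\ge2\theta\,V(\theta)\sum_i\frac{h_i^2}{1/N+\theta h_i}>0
  \qquad(\theta>0).
\]
Since $V$ has a minimum at $0$, we have $V'(0)=0$, and therefore
$V''(0)\ge2NV(0)\sum_ih_i^2$.  This is an explicit form of the Hessian positivity
proved separately in \cite[Appendix~B]{Long}.
\end{remark}

\subsection{Why the radial derivative is unnecessary}

The proof in~\cite{Long} differentiates the distribution function along the ray.
It shows by a rearrangement inequality that the resulting measure is positive.
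A further differentiation in time and a covariance inequality show that this
measure dominates the size-biased completion law in likelihood-ratio order.  A
separate lemma, which differentiates under the moment integrals, turns that
domination into growth of the variance.

Here the single formula \eqref{eq:S} replaces these steps.  Its upper bound shows
that the mean increases, and its monotonicity shows that the relative spread of
the Poissonized time does not decrease.  The correction $-\E X_p$ in the discrete
variance then causes no difficulty, because it grows by the factor $\lambda$
while $\Var(X_p)$ grows by at least $\lambda^2$.

\section{Concluding remarks and open problems}

The proof uses the ray only through condition \eqref{eq:order}, so it applies to
other paths as well.  For example, along the Zipf family
$p_j\propto j^{-\alpha}$, reversing the labels gives \eqref{eq:order} for any two
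exponents $0\le\alpha<\alpha'$.  Thus the mean, the variance and the coefficient
of variation of $T_m(N)$ are all strictly increasing in $\alpha\ge0$.

We leave two questions.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item What is the largest exponent, as a function of $m$ and $N$, that can
replace $2D(u\Vert q)$ by a multiple of $D(u\Vert q)$ in
Corollary~\ref{cor:stable}?
\item Condition \eqref{eq:order} does not involve $m$.  Which pairs $(p,q)$
satisfy $\Var_q(T_m(N))>\Var_p(T_m(N))$ for all $m$ simultaneously?
\end{enumerate}

\end{document}
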